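\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nono-theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oint}{\mathcal{O}_{\mathrm{int}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\mult}{\mathsf{m}}
\newcommand{\TT}{\mathbf{T}}

\begin{document}

\title{The trigonometric Casimir connection of a symmetrizable Kac--Moody algebra}
\author{Claude}
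\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a flat trigonometric Casimir connection on every simple integrable highest weight module over the Yangian of a symmetrizable Kac--Moody algebra. It commutes with the qKZ equations, and it is the degeneration of difference operators built from wall $R$-matrices of the quantum loop algebra. In general it contains terms which do not come from the root spaces of the Kac--Moody algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
For a finite dimensional simple Lie algebra $\g$, Toledano Laredo \cite{TL} constructed a flat connection on the maximal torus with values in the Yangian, the \emph{trigonometric Casimir connection}. Balagovi\'c \cite{B} proved that it is the first order term of the dynamical difference equations of Etingof and Varchenko \cite{EV} for the quantum loop algebra. Her argument factors the operator of a translation $\mu$ into one operator for each wall that the translation crosses. To first order, a factor depends only on the finite root $\alpha$ of its wall, and $\alpha$ occurs $\alpha(\mu)$ times. The product therefore becomes a sum over the positive roots.

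Yangians and quantum loop algebras are defined for every symmetrizable Kac--Moody algebra. Zhu \cite[\S1.2]{Z} has formulated the expectation that the same degeneration holds for all quantum loop groups of shuffle type, a class which includes the Kac--Moody types. In this generality the limiting connection has to be constructed first. Extending the formula of \cite{TL} by summing over all positive roots does not work: the result fails to be flat already for $\widehat{\mathfrak{sl}}_3$ (Example \ref{example}).

We construct the connection from tensor products of Yangian modules, and prove the degeneration by following the argument of \cite{B} with a different supply of walls. Reduced words do not see imaginary roots, so we obtain the wall operators from a factorization problem in the spectral parameter of a tensor product. Their first order terms are tensors $r_\gamma$, one for each positive element $\gamma$ of the root lattice. These replace the Casimir tensors of the root spaces. We prove the following (see Theorem \ref{main} and Corollary \ref{qKZ}).

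\begin{nono-theorem}
Let $\g$ be a symmetrizable Kac--Moody algebra and $V$ a simple integrable highest weight module over its Yangian. Let $K_\gamma$ be the operator on $V$ obtained by composing the two factors of $r_\gamma$. Then
$$\nabla=d+\frac1\kappa\Big(T-\sum_{\gamma>0}\frac{z^\gamma}{1-z^\gamma}\,K_\gamma\,d\gamma\Big)$$
is flat for all $\kappa\in\CC^\times$ and commutes with the qKZ equations. It is the first order term of the dynamical operators built from the wall $R$-matrices of the quantum loop algebra. In finite type it is the connection of \cite{TL}, up to an abelian gauge transformation.
\end{nono-theorem}

Here $T$ is the constant term defined in Lemma \ref{Tlemma}.

\subsection{The context}
The rational Casimir connection is flat for all symmetrizable $\g$ \cite{FMTV}, and its monodromy was computed in \cite{ATL}. It involves only the root spaces of $\g$. In the trigonometric setting, the constructions beyond finite type that we know of are geometric. Maulik and Okounkov \cite{MO} identify the quantum connection of a Nakajima variety with a Casimir connection for their Yangian, whose Lie algebra can be larger than $\g$. Okounkov and Smirnov \cite{OS} describe the corresponding difference equation by wall $R$-matrices. These results concern symmetric Cartan matrices and modules realized on quiver varieties. Cao, Okounkov, Zhou and Zhou \cite{COZZ} extend the geometric methods to critical loci. Our construction is algebraic. It applies to every symmetrizable Cartan matrix and every simple integrable highest weight module, and it needs no PBW theorem.

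Several ingredients have known models. The twist $R(s)$ below plays the role of the factor $\mathcal R^-(s)$ of the Yangian $R$-matrix, constructed in \cite{GTLW} in finite type and in \cite{AGW} in affine type using the coproduct of \cite{GNW}. Our degree conditions on the twists $R_m$ imitate those for K-theoretic stable envelopes \cite{OS}. Slope factorizations and coproducts for general quantum loop groups were developed through shuffle algebras by Negu\c t \cite{N1,N2}. The passage from wall $R$-matrices to dynamical operators follows \cite{OS}.

We do not treat shuffle types other than Kac--Moody, and we do not compute the monodromy of $\nabla$. We also do not prove that the difference operators of Section \ref{dynamical} form a flat system, or match their normalization with that of \cite{Z}. The degeneration is proved for a whole class of normalizations, and the flatness of $\nabla$ is proved independently of it.

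\subsection{The roadmap of the paper}
Section 2 fixes notation. Sections 3 and 4 collect what we need about Yangians and quantum loop algebras. Section 5 defines the connection and the difference operators, states Theorem \ref{main}, and gives a corollary and an example. Section 6 contains the proof.

\section{Preliminaries}
Let $[a_{ij}]_{i,j\in I}$ be a generalized Cartan matrix with symmetrizing integers $d_i$. Let $\g$ be its Kac--Moody algebra, with Cartan subalgebra $\h$, simple roots $\alpha_i$, simple coroots $\alpha_i^\vee$, Weyl group $W$, and invariant form normalized by $(\alpha_i,\alpha_j)=d_ia_{ij}$. Let $Q$ be the root lattice and $Q_+=\sum\ZZ_{\ge0}\alpha_i$. We write $\gamma>0$ for $\gamma\in Q_+\setminus\{0\}$.

The torus $\Hom(Q,\CC^\times)$ has Lie algebra $\tf=\Hom(Q,\CC)$ and characters $z^\gamma$. We identify linear functions on $\tf$ with invariant one-forms, so that $\gamma$ corresponds to $d\gamma=dz^\gamma/z^\gamma$. The functions $\eta_\gamma=z^\gamma/(1-z^\gamma)$ satisfy
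\begin{equation}\label{eta}
\eta_\alpha\eta_\beta=\eta_{\alpha+\beta}(1+\eta_\alpha+\eta_\beta).
\end{equation}

For $\gamma>0$, let $r^\g_\gamma\in\g_{-\gamma}\otimes\g_\gamma$ be the canonical tensor of the invariant form; it is zero if $\gamma$ is not a root. Put $r^\g=\sum r^\g_\gamma$. Choose $x_i^\pm\in\g_{\pm\alpha_i}$ with $(x_i^+,x_i^-)=1$. We write $\square x$ for the sum of the actions of $x$ on all factors of a tensor product. By \cite[Lemma 2.4]{K}, the tensor $r=r^\g$ satisfies
\begin{equation}\label{invariance}
[\square x_i^+,r]=d_i\alpha_i^\vee\otimes x_i^+,\qquad [\square x_i^-,r]=-x_i^-\otimes d_i\alpha_i^\vee .
\end{equation}

Consider a tensor product of $n$ modules in category $\mathcal O$. An operator of weight zero has \emph{degree} $(\gamma_1,\dots,\gamma_{n-1})$ if, for each $a$, it lowers the total weight of the first $a$ factors by $\gamma_a$. It is \emph{unitriangular} if it is the sum of the identity and of components of nonzero degree in $Q_+^{n-1}$. On each weight space such an operator is a finite unipotent matrix. Superscripts indicate the factors on which an operator acts.

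\section{Yangians and the Drinfeld tensor product}

\subsection{The Yangian}
The Yangian $Y$, with its parameter set equal to $1$, is generated by $\h$ and by $x^\pm_{i,r},\xi_{i,r}$ for $i\in I$, $r\ge0$. The elements of $\h$ and the $\xi_{i,r}$ commute, $\xi_{i,0}=d_i\alpha_i^\vee$, and $x^\pm_{i,r}$ has weight $\pm\alpha_i$. The remaining relations are
\begin{gather*}
[x^+_{i,r},x^-_{j,l}]=\delta_{ij}\xi_{i,r+l},\\
[\xi_{i,r+1},x^\pm_{j,l}]-[\xi_{i,r},x^\pm_{j,l+1}]=\pm\tfrac12d_ia_{ij}(\xi_{i,r}x^\pm_{j,l}+x^\pm_{j,l}\xi_{i,r}),\\
[x^\pm_{i,r+1},x^\pm_{j,l}]-[x^\pm_{i,r},x^\pm_{j,l+1}]=\pm\tfrac12d_ia_{ij}(x^\pm_{i,r}x^\pm_{j,l}+x^\pm_{j,l}x^\pm_{i,r}),\\
\sum_\sigma\ad(x^\pm_{i,r_{\sigma(1)}})\cdots\ad(x^\pm_{i,r_{\sigma(1-a_{ij})}})\,x^\pm_{j,l}=0\qquad(i\ne j).
\end{gather*}
The algebra $\g$ maps to $Y$ by $x_i^\pm\mapsto x^\pm_{i,0}$. Let $Y^\pm$ be generated by the $x^\pm_{i,r}$, and $Y^0$ by $\h$ and the $\xi_{i,r}$. Then $Y=Y^-Y^0Y^+$.

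Let $\Oint$ be the category of $Y$-modules which, over $\g$, are integrable and in category $\mathcal O$. On each weight space of such a module, the currents
$$\xi_i(u)=1+\sum_r\xi_{i,r}u^{-r-1},\qquad x_i^\pm(u)=\sum_rx^\pm_{i,r}u^{-r-1}$$
are expansions of rational functions \cite[\S3]{GTL2}. The module $V(s)$ is obtained from $V$ by replacing $u$ with $u-s$.

\subsection{Simple modules}
From now on, \emph{simple} means simple in $\Oint$. A simple module $V$ has a highest vector $v$, of some weight $\lambda$, and is determined by the action of $Y^0$ on $v$ \cite[\S3]{GTL2}. It has two properties that we use repeatedly.
\begin{itemize}
\item[(C1)] $V=Y^-v$.
\item[(C2)] The functionals $w\mapsto(\text{coefficient of $v$ in }yw)$, for $y\in Y^+$, span the graded dual of $V$.
\end{itemize}
For $h\in\tf$, let $\bar h$ act on $V[\lambda-\beta]$ by $-\beta(h)$.

\begin{lemma}\label{Tlemma}
On a simple module $V$ there are unique operators $T(h)$, $h\in\tf$, such that
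$$T(h)v=0,\qquad[T(h),Y^0]=0,\qquad[T(h),x^\pm_{i,r}]=\pm\alpha_i(h)\,x^\pm_{i,r+1}.$$
They commute with each other and are linear in $h$. On $V(s)$ they are $T(h)+s\bar h$.
\end{lemma}
\begin{proof}
The defining relations show that the prescribed commutators define a derivation $\partial$ of $Y$. We set $T(h)yv=\partial(y)v$. To see that this is well defined, let $y$ be homogeneous with $yv=0$, and let $y'\in Y^+$ have the opposite weight. Then $y'\partial(y)v=\partial(y'y)v$. This vanishes, because $y'y\in Y^0+\sum Yx^+_{i,r}$, and $\partial$ kills the first summand and preserves the second. So $\partial(y)v=0$ by (C2). The other claims follow from (C1).
\end{proof}

We regard $T$ as an invariant one-form with operator values.

\subsection{The Drinfeld tensor product}
We use the following result of \cite[\S4]{GTL3}, which holds for every symmetrizable $\g$. Let $W_1,W_2\in\Oint$ be modules whose currents have no common pole. Then $Y$ acts on $W_1\otimes W_2$ by $\xi_i(u)\mapsto\xi_i(u)\otimes\xi_i(u)$, by $\square$ on $\h$, and by
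\begin{equation}\label{drinfeld}
\begin{aligned}
x^+_{i,r}&\mapsto x^+_{i,r}\otimes1+\oint u^r\,\xi_i(u)\otimes x_i^+(u)\,du,\\
x^-_{i,r}&\mapsto\oint u^r\,x_i^-(u)\otimes\xi_i(u)\,du+1\otimes x^-_{i,r}.
\end{aligned}
\end{equation}
Here $\oint$ is the sum of the residues at the poles of $x_i^\pm(u)$. This product is associative, and on $W_1(s_1)\otimes W_2(s_2)$ the action is rational in $s_1-s_2$. Three consequences of \eqref{drinfeld} will be needed.
\begin{itemize}
\item[(D1)] If $W_2$ is simple with highest vector $v_2$, then $W_1\otimes v_2$ is stable under $Y^0$ and $Y^+$. On it, $Y^+$ acts through the first factor.
\item[(D2)] If $W_1$ is simple with highest vector $v_1$, let $\pi:W_1\otimes W_2\to W_2$ extract the coefficient of $v_1$. Then $\pi$ commutes with $Y^-$.
\item[(D3)] For simple $V_a$, the operator $\sum_a(T(h)^{(a)}+s_a\bar h^{(a)})$ on $V_1(s_1)\otimes\dots\otimes V_n(s_n)$ has the properties listed in Lemma \ref{Tlemma}. We denote it again by $T(h)$.
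\end{itemize}

\section{Quantum loop algebras and their degeneration}\label{quantum}

\subsection{The modules $\V$}
Let $\hbar$ be a formal variable and $q=e^{\hbar/2}$. The quantum loop algebra $U_qL\g$ has Drinfeld generators $E_{i,k},F_{i,k}$, $k\in\ZZ$, and commuting currents $\varPsi_i(w)$; see \cite[\S2]{GTL2}. It is spanned by products of $F$'s, Cartan generators and $E$'s, in this order. For a Laurent polynomial $p=\sum p_kw^k$, put $E_i[p]=\sum p_kE_{i,k}$ and $F_i[p]=\sum p_kF_{i,k}$.

Let $V$ be a simple $Y$-module. Rescale it to a module over the Yangian with parameter $\hbar/2\pi\sqrt{-1}$, apply the functor of \cite[\S5]{GTL2}, and expand in $\hbar$. This is the module version of the homomorphism of \cite{GTL1} used in \cite{B}. The result is an action of $U_qL\g$ on $\V=\bigoplus_\nu V[\nu][[\hbar]]$ of the form
\begin{equation}\label{GTL}
\begin{gathered}
E_i[p]=\oint p(e^{\hbar u})g_i^+(u)x_i^+(u)\,du,\qquad F_i[p]=\oint p(e^{\hbar u})g_i^-(u)x_i^-(u)\,du,\\
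\varPsi_i(e^{\hbar u})=g_i^0(u)\xi_i(u).
\end{gathered}
\end{equation}
Here $g_i^\pm,g_i^0$ are power series in $\hbar$ with coefficients in $Y^0[u]$, with $g_i^\pm\equiv d_i^{-1/2}$ and $g_i^0\equiv1$ modulo $\hbar$. On each weight space, $\varPsi_i(w)$ is rational and regular at $0$ and $\infty$. Its poles are at the points $e^{\hbar c}$, where $c$ is a pole of $\xi_i$.

Put $y=(w-1)/\hbar$. By \eqref{GTL}, the operators $E_i[y^r]$ and $F_i[y^r]$ preserve $\V$ and reduce to $d_i^{-1/2}x^\pm_{i,r}$ modulo $\hbar$. Also $\varPsi_i$ is a polynomial in $y$ over $\CC[[\hbar]]$ divided by a monic one, and it reduces to $\xi_i(y)$.

For $\mu\in\Hom(Q,\ZZ)$, define the lattice operator
$$L^\mu=\exp(-\hbar T(\mu)).$$
Conjugation by $L^\mu$ sends $E_{i,k}$ to $E_{i,k-\alpha_i(\mu)}$ and $F_{i,k}$ to $F_{i,k+\alpha_i(\mu)}$. This is how the translation $\mu$ acts in the quantum Weyl group in finite type.

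\subsection{Tensor products}
Let $\zeta$ be an indeterminate. The Drinfeld tensor product $\V_1(\zeta)\otimes\V_2$ is a $U_qL\g$-module, rational in $\zeta$ (\cite{H}, \cite[\S4]{GTL3}). The action is given by $\varPsi_i(w)\mapsto\varPsi_i(w/\zeta)\otimes\varPsi_i(w)$ and
\begin{equation}\label{qdrinfeld}
\begin{aligned}
E_i[p]&\mapsto E_i[p(\zeta w)]\otimes1+\oint p(e^{\hbar u})\,\varPsi_i(e^{\hbar u}/\zeta)\otimes g_i^+(u)x_i^+(u)\,du,\\
F_i[p]&\mapsto\oint p(\zeta e^{\hbar u})\,g_i^-(u)x_i^-(u)\otimes\varPsi_i(\zeta e^{\hbar u})\,du+1\otimes F_i[p].
\end{aligned}
\end{equation}
The analogues of (D1) and (D2) hold.

\section{The main theorem}

\subsection{The connection}
Let $V_1,V_2$ be simple, with highest vectors $v_1,v_2$. Call $m\in\Hom(Q,\mathbb R)$ \emph{generic} if it lies on none of the \emph{walls} $\gamma(m)=k$, where $\gamma>0$ and $k\in\ZZ$. Put $\mathbb F=\CC((\hbar))$. The next statement is proved in Sections \ref{twofactors} and \ref{degeneration}.

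\begin{proposition}\label{twists}\hfill
\begin{enumerate}
\item Let $\Lambda\subset V_1(s)\otimes V_2\otimes\CC(s)$ be the $Y[s]$-submodule generated by $V_1\otimes v_2$. There is a unique unitriangular $R(s)$, rational in $s$, such that $R(\infty)=1$ and $\Lambda=R(s)(V_1\otimes V_2\otimes\CC[s])$.
\item Let $\Lambda^q\subset V_1\otimes V_2\otimes\mathbb F(\zeta)$ be generated by $\V_1\otimes v_2$ under $\mathbb F[\zeta^{\pm1}]$ and the action \eqref{qdrinfeld}. For generic $m$ there is a unique unitriangular $R_m(\zeta)$ with the following properties. First, $\Lambda^q=R_m(V_1\otimes V_2\otimes\mathbb F[\zeta^{\pm1}])$. Second, for each $\gamma>0$ the component of $R_m$ of degree $\gamma$ involves only powers $\zeta^k$ with $k>\gamma(m)$ when expanded at $0$, and only powers with $k<\gamma(m)$ when expanded at $\infty$.
\end{enumerate}
\end{proposition}

Define the \emph{Casimir tensors} $r_\gamma$, of degree $\gamma$, by
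$$R(s)=1+\frac rs+O(s^{-2}),\qquad r=r_{V_1,V_2}=\sum_{\gamma>0}r_\gamma .$$
They do not change if $V_1$ or $V_2$ is shifted.

Now take $V_1=V_2=V$. Let $X$ be an operator of degree $\gamma$ on $V\otimes V$. Its block from $V[\nu+\gamma]\otimes V[\nu]$ to $V[\nu]\otimes V[\nu+\gamma]$ is a finite sum $\sum f\otimes e$. Let $\mult(X)$ act on $V[\nu]$ as $\sum fe$. We extend $\mult$ additively, with $\mult(1)=1$.

\begin{definition}
Put $K_\gamma=\mult(r_\gamma)$. The \emph{trigonometric Casimir connection} on $V$ is
$$\nabla=d+\kappa^{-1}H,\qquad H=T-\sum_{\gamma>0}\eta_\gamma K_\gamma\,d\gamma,\qquad\kappa\in\CC^\times.$$
\end{definition}

On $V[\nu]$, only those $\gamma$ for which $\nu+\gamma$ is a weight contribute. So $\nabla$ is a rational connection on each weight space, with logarithmic poles along finitely many divisors $z^\gamma=1$.

\subsection{The difference operators}\label{dynamical}
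Let $\mu\in\Hom(Q,\ZZ)$ be dominant. Fix a weight space $V[\lambda-\beta]$, and discard all degrees $\gamma$ with $\beta-\gamma\notin Q_+$. For generic $m$, the segment from $m$ to $m+\mu$ then meets finitely many walls. Choose generic points $m=m_0,m_1,\dots,m_l=m+\mu$ on it which separate the crossing points. The quotient $R_{m_{j-1}}^{-1}R_{m_j}$ is a Laurent polynomial in $\zeta$, since it relates two bases of $\Lambda^q$. Its value $\mathsf R_j$ at $\zeta=1$ is the \emph{wall $R$-matrix}.

Let $J_j$ be the unitriangular solution of the ABRR equation
\begin{equation}\label{ABRR}
(J_j)_\gamma=z^\gamma c_\gamma\,(\mathsf R_jJ_j)_\gamma,\qquad\gamma>0 .
\end{equation}
Here $c_\gamma$ multiplies each block between weight spaces by a scalar in $1+\hbar\CC[[\hbar]]$, for instance a power of $q$. The equation determines $J_j$ by induction on $\gamma$. Put
$$\mathcal A^\mu(z)=L^\mu\,\mult(J_1)\cdots\mult(J_l).$$
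This is the shape of the operators in \cite{EV,OS}. We allow any choice of the $c_\gamma$. We also allow $\mathsf R_j$ to multiply on the other side in \eqref{ABRR}, and the product in the second tensor factor to be reversed, as happens when an antipode is applied.

\subsection{Statement}

\begin{theorem}\label{main}
Let $\g$ be a symmetrizable Kac--Moody algebra and $V$ a simple module in $\Oint$.
\begin{enumerate}
\item The connection $\nabla$ is flat for every $\kappa$. Equivalently, the operators $H(h)$, $h\in\tf$, commute.
\item We have $r_\gamma=r_\gamma^\g$ unless $W\gamma\subset Q_+$. In particular this holds for all multiples of real roots, and for all $\gamma$ if $\g$ is finite dimensional.
\item For generic $m,m'$ and dominant $\mu$, the following hold modulo $\hbar^2$:
$$R_m^{-1}R_{m'}\big|_{\zeta=1}\equiv1+\hbar\sum_{\gamma>0}\big(\lceil\gamma(m')\rceil-\lceil\gamma(m)\rceil\big)r_\gamma,\qquad\mathcal A^\mu(z)\equiv1-\hbar H(\mu).$$
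\end{enumerate}
\end{theorem}

By (3), the first order term of the difference equation $\varphi(e^{\hbar\kappa\mu}z)=\mathcal A^\mu(z)\varphi(z)$ is $\nabla_\mu\varphi=0$. In finite type, $T(d_i\alpha_i^\vee)$ differs from $\xi_{i,1}-\frac12\xi_{i,0}^2$ by a scalar. So by (2), $-\kappa^{-1}H(\mu)$ is, up to a scalar summand, the operator $D_\mu$ of \cite[\S5.2]{B}. That operator is shown there to define the connection of \cite{TL}, up to an abelian gauge transformation.

\subsection{The qKZ equations}
For $s$ outside a countable set, the modules $M(s)=V_1(s)\otimes V_2$ and $M'(s)=V_2\otimes V_1(s)$ are simple. Indeed, suppose that the zeros and poles of the $\xi_i$, and the poles of the $x_i^\pm$, on $V_1(s)$ avoid those on $V_2$. On any given weight space, polynomial interpolation in $u$ then separates the two summands in \eqref{drinfeld}. By (C2), a nonzero submodule meets $v_1\otimes V_2$, and hence contains $v_1\otimes v_2$. By (C1), it contains $V_1\otimes v_2$, and hence everything.

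The two modules have the same highest weight, so there is an isomorphism $\mathcal R(s):M(s)\to M'(s)$ fixing the highest vector. Identify both with the vector space $V_1\otimes V_2$, using their twists $R$ and the flip. Let $z^{(1)}$ act on $V_1[\lambda_1-\beta]\otimes V_2$ by $z^{-\beta}$.

\begin{corollary}\label{qKZ}
The qKZ operator $\mathcal K(s)=z^{(1)}\mathcal R(s)$ satisfies $\nabla^{M(s-\kappa)}\mathcal K(s)=\mathcal K(s)\nabla^{M(s)}$.
\end{corollary}
\begin{proof}
By Proposition \ref{primitive} below, $r$ is additive in each of its two arguments. Hence $K_\gamma$ acts on $M(s)$ as $K_\gamma^{(1)}+K_\gamma^{(2)}+r_\gamma^{12}+r_\gamma^{21}$. Together with Lemma \ref{normal}, this gives
$$H^{M(s)}(h)=H(h)^{(1)}+H(h)^{(2)}+s\bar h^{(1)}-\sum_\gamma\gamma(h)\big((1+\eta_\gamma)r_\gamma^{12}+\eta_\gamma r_\gamma^{21}\big).$$
The formula for $M'(s)$ has $r^{12}$ and $r^{21}$ exchanged. Conjugation by $z^{(1)}$ multiplies $r^{12}_\gamma$ by $z^{-\gamma}$ and $r_\gamma^{21}$ by $z^\gamma$, and $z^\gamma(1+\eta_\gamma)=\eta_\gamma$. Therefore $\nabla^{M(s-\kappa)}z^{(1)}=z^{(1)}\nabla^{M'(s)}$. Finally, $\mathcal R(s)$ intertwines $\nabla^{M(s)}$ and $\nabla^{M'(s)}$, because the connection depends only on the module.
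\end{proof}

Since $V_2$ may itself be a generic tensor product, this covers any number of factors.

\begin{example}\label{example}
The tensors $r_\gamma$ cannot be replaced by $r_\gamma^\g$. Let $\g=\widehat{\mathfrak{sl}}_3$, and let $V$ have basic highest weight $\lambda$, with $\xi_0(u)v=(1+u^{-1})v$ and $\xi_1(u)v=\xi_2(u)v=v$. Put $\delta=\alpha_0+\alpha_1+\alpha_2$ and $N=V[\lambda-\delta]$. Let $\omega_i\in\tf$ be dual to the simple roots. Since $x^-_{0,r}v=0$ for $r>0$, we have $T(\omega_0)=0$ on $N$.

Suppose that the connection defined with $K^\g_\gamma=\mult(r_\gamma^\g)$ is flat. On $N$, only $\gamma=\alpha_1,\alpha_2,\alpha_1+\alpha_2,\delta$ contribute. The coefficient of $z^\delta$ in the curvature then shows that $K_\delta^\g$ commutes with $T(\omega_i-\omega_0)=T(\omega_i)$ on $N$. So the $T(\omega_i)$ preserve its image, the two dimensional space $N'=\g_{-\delta}v$.

For $i=1,2$, the vector $w_i=x^-_{i,0}x^-_{0,0}v$ spans an extremal weight space. The space $N'$ contains $x^-_{2,0}w_1$, and hence the span $N_2$ of all $x^-_{2,r}w_1$. Likewise it contains the span $N_1$ of all $x^-_{1,r}w_2$. The relations give
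$$\xi_2(u)w_1=\frac{(u+\frac12)\,u}{(u-\frac12)(u-1)}\,w_1,\qquad x^+_{2,l}x^-_{2,r}w_1=\xi_{2,r+l}w_1 .$$
As the eigenvalue has two poles, $\dim N_2\ge2$. By symmetry $N_1=N'=N_2$. But $T(\omega_1)$ is a scalar on $N_2$ and has a cyclic vector on $N_1$, a contradiction.
\end{example}

\section{Proof of the main theorem}

\subsection{The stable lattice}
Let $V_1,\dots,V_n$ be simple. Let $P$ be a polynomial ring over $\CC$, and let $s_1,\dots,s_n\in P$ have nonconstant differences. Then $Y_P=Y\otimes P$ acts on $V_1(s_1)\otimes\dots\otimes V_n(s_n)$, with scalars extended to the fraction field of $P$.

Call a $P$-submodule a \emph{lattice} if it is the image of $V_1\otimes\dots\otimes V_n\otimes P$ under a unitriangular operator. If one lattice contains another, the two are equal, because a unitriangular matrix over $P$ has its inverse over $P$. For $a\le b$, define submodules of the product of the factors $a,\dots,b$ by
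$$\Lambda_{aa}=V_a\otimes P,\qquad\Lambda_{ab}=Y_P^-\,(\Lambda_{a,b-1}\otimes v_b).$$

Shifting by $s_a$ is an automorphism of $Y_P$. So by (C1) we can choose homogeneous $y_k\in Y^-_P$ such that the vectors $y_kv_n$, computed in $V_n(s_n)$, form a basis of $V_n$. By (C2) we can choose homogeneous $y^k\in Y_P^+$ whose functionals on $V_1(s_1)$ are dual to a weight basis $b_k$ of $V_1$. Define
$$R^\circ(w\otimes y_kv_n)=y_k(w\otimes v_n),\qquad S(x)=\sum_kb_k\otimes\pi(y^kx).$$
Both operators are unitriangular. Their diagonal parts come from the summands $1\otimes x^-_{i,r}$ and $x^+_{i,r}\otimes1$ in \eqref{drinfeld}. All other components of $R^\circ$ raise the weight of $V_n$, and all other components of $S$ lower the weight of $V_1$.

\begin{proposition}\label{lattice}
The module $\Lambda_{1n}$ is a lattice, stable under $Y$ and the $T(h)$. For $n\ge2$,
$$\Lambda_{1n}=R^\circ(\Lambda_{1,n-1}\otimes V_n)=S^{-1}(V_1\otimes\Lambda_{2n}).$$
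\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. By (D1), $\Lambda_{1,n-1}\otimes v_n$ is stable under $Y^0$ and $Y^+$. Since $Y=Y^-Y^0Y^+$, the module $\Lambda_{1n}$ is stable under $Y$. It is stable under $T(h)$, because $T(h)$ preserves $\Lambda_{1,n-1}\otimes v_n$ and normalizes $Y^-$.

By (D2) and the recursive definition, $\pi(\Lambda_{1n})=\Lambda_{2n}$. As each $y^k$ preserves $\Lambda_{1n}$, it follows that $S(\Lambda_{1n})\subset V_1\otimes\Lambda_{2n}$. Hence
$$R^\circ(\Lambda_{1,n-1}\otimes V_n)\subset\Lambda_{1n}\subset S^{-1}(V_1\otimes\Lambda_{2n}).$$
The outer terms are lattices by induction, so they coincide.
\end{proof}

\subsection{Normalized bases}\label{twofactors}
We apply Proposition \ref{lattice} with $(s_1,s_2)=(s,0)$ and with $(s_1,s_2,s_3)=(s,0,-t)$. Consider the following pairs $(W_1,W_2)$, each with a distinguished variable $x$:
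$$(V_1(s),V_2),\ x=s;\qquad(\Lambda_{12},V_3(-t)),\ x=t;\qquad(V_1(s),\Lambda_{23}),\ x=s .$$
Here $\Lambda_{12}$ and $\Lambda_{23}$ are regarded as free modules over $\CC[s]$ and $\CC[t]$, with the bases that the first case of the next lemma provides. In the lemma, degree refers to the two factors $W_1,W_2$.

\begin{lemma}\label{normal}
In each case there is a unique unitriangular operator $R=1+r/x+O(x^{-2})$ which maps $W_1\otimes W_2$, taken over $P$, onto $\Lambda_{1n}$. The operator $r$ is polynomial in the other variable, if there is one, and satisfies \eqref{invariance}. Moreover
\begin{equation}\label{coproduct}
R^{-1}x^\pm_{i,0}R=\square x^\pm_{i,0},\qquad R^{-1}T(h)R=T(h)|_{W_1}+T(h)|_{W_2}-\sum_\gamma\gamma(h)r_\gamma .
\end{equation}
For $n=3$, the operator $R$ is also unitriangular with respect to the three factors.
\end{lemma}
\begin{proof}
On $W_1$ and $W_2$, the Laurent coefficients of the currents are polynomial in $s,t$, and their poles in $u$ are at points $s_a+c$ with $c\in\CC$. So each current is a polynomial divided by a product of factors $u-s_a-c$. The integrals in \eqref{drinfeld} are regular as long as the poles on $W_1$ avoid those on $W_2$. Their denominators are therefore products of factors $s_a-s_b-c$, with $a$ a factor of $W_1$ and $b$ a factor of $W_2$. These are monic in $x$.

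The same is then true for the denominators of $R^\circ$ in the first two cases, and of $S^{-1}$ in the third. A fraction whose denominator is monic in $x$ is uniquely a polynomial plus a fraction vanishing at $x=\infty$. By induction on the degree, we can multiply $R^\circ$, or $S^{-1}$, on the right by a unique polynomial unitriangular operator so that the product equals $1$ at $x=\infty$. This product is $R$. The construction shows that $r$ is polynomial, and it preserves unitriangularity with respect to three factors.

The left hand sides of \eqref{coproduct} are polynomial in $x$, since the lattice is stable. By \eqref{drinfeld}, the generators $x^\pm_{i,0}$ act as
$$\square x^+_{i,0}-x^{-1}\,\xi_{i,0}\otimes x^+_{i,0}+O(x^{-2}),\qquad\square x^-_{i,0}+x^{-1}\,x^-_{i,0}\otimes\xi_{i,0}+O(x^{-2}).$$
Conjugate these by $R$. The polynomial parts give the first identity in \eqref{coproduct}, and the coefficients of $x^{-1}$ give \eqref{invariance}. By (D3), $T(h)=x\mathsf h+C$, where $C$ is independent of $x$ and $\mathsf h$ is $\bar h^{(1)}$ or $-\bar h^{(3)}$. In both cases $[\mathsf h,r_\gamma]=-\gamma(h)r_\gamma$. The polynomial part of $R^{-1}T(h)R$ is $x\mathsf h+C+[\mathsf h,r]$, which is the second identity.
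\end{proof}

The first case of the lemma is Proposition \ref{twists}(1).

\begin{lemma}\label{support}
Let $X$ be an operator on a tensor product of simple modules, with components of degrees in $Q_+^{n-1}$. Suppose $X$ commutes with all $\square x^\pm_{i,0}$. If its component of degree $(\gamma_1,\dots,\gamma_{n-1})$ is nonzero, then $W\gamma_a\subset Q_+$ for all $a$.
\end{lemma}
\begin{proof}
By integrability, $X$ commutes with the diagonal action of the usual lift of each simple reflection. Conjugation by this lift reflects the degrees. So the set of degrees occurring in $X$ is $W$-stable.
\end{proof}

Put $\rho=\sum r_\gamma\,d\gamma$, and let $\TT=\sum_aT^{(a)}$ on any tensor product. The operators $T(h)$ on $V_1(s)\otimes V_2$ commute. By \eqref{coproduct} at $s=0$, this says that $(\TT-\rho)\wedge(\TT-\rho)=0$. In degree $\gamma$,
\begin{equation}\label{twobody}
[\TT,r_\gamma]\wedge d\gamma=\sum_{\alpha+\beta=\gamma}r_\alpha r_\beta\,d\alpha\wedge d\beta .
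\end{equation}

\subsection{Three factors}
Denote by $r_{12,3}$ and $r_{1,23}$ the operators $r$ in the second and third case of Lemma \ref{normal}. Suppose $s$ is a number for which $V_1(s)\otimes V_2$ is simple. Then $R^\circ$ specializes to the corresponding operator for that module and $V_3$. Hence $r_{12,3}$ specializes to $r_{V_1(s)\otimes V_2,V_3}$. The same holds for $r_{1,23}$, using $S$. We set $r_\gamma=0$ unless $\gamma>0$.

\begin{proposition}\label{primitive}
We have $r_{12,3}=r^{13}+r^{23}$ and $r_{1,23}=r^{12}+r^{13}$. For linearly independent $\alpha,\beta\in Q_+$,
\begin{equation}\label{CYBE}
X_{\alpha\beta}:=[r^{12}_{\alpha-\beta},r^{13}_\beta]+[r^{12}_\alpha,r^{23}_\beta]+[r^{13}_\alpha,r^{23}_{\beta-\alpha}]=0 .
\end{equation}
\end{proposition}
\begin{proof}
Put $D=r_{12,3}-r^{13}-r^{23}$ and $D'=r_{1,23}-r^{12}-r^{13}$. Then $D$ is polynomial in $s$ and independent of $t$, while $D'$ is polynomial in $t$ and independent of $s$. Their components of degree $(\alpha,\beta)$ satisfy $D_{\alpha0}=0$ and $D'_{0\beta}=0$. By \eqref{invariance}, $D$ commutes with all $\square x^\pm_{i,0}$.

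Define a one-form by
$$A^0(h)=\TT(h)+s\bar h^{(1)}-t\bar h^{(3)}-\rho^{12}(h)-\rho^{13}(h)-\rho^{23}(h).$$
In $A^0\wedge A^0$, the terms that involve a single pair of factors cancel by \eqref{twobody}. The operators $r_\gamma^{12}$, $r_\gamma^{13}$, $r_\gamma^{23}$ have degrees $(\gamma,0)$, $(\gamma,\gamma)$, $(0,\gamma)$. Collecting the remaining terms by degree gives
\begin{equation}\label{curvature}
A^0\wedge A^0=\sum_{\alpha,\beta}X_{\alpha\beta}\,d\alpha\wedge d\beta .
\end{equation}

Lemma \ref{normal} provides two bases of $\Lambda_{13}$. In them, $T$ acts as
$$A=A^0-\sum D_{\alpha\beta}\,d\beta\qquad\text{and}\qquad A'=A^0-\sum D'_{\alpha\beta}\,d\alpha .$$
Thus $A\wedge A=0$, and $AG=GA'$ for a unitriangular $G$ over $\CC[s,t]$. We claim that $D=D'=0$ and $G=1$. By \eqref{curvature}, this implies the proposition.

Suppose not. Among the nonzero degrees in which one of $D,D',G$ has a nonzero component, choose $(\alpha,\beta)$ with $\alpha+\beta$ of minimal height. In this degree, $AG=GA'$ reads
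\begin{equation}\label{minimal}
\big(\ad\,\TT(h)-\alpha(h)s-\beta(h)t\big)G_{\alpha\beta}=\beta(h)D_{\alpha\beta}-\alpha(h)D'_{\alpha\beta}.
\end{equation}

{\it Step 1: $D_{\alpha\beta}=0$.} We may assume $\beta\ne0$. Suppose first that some $h$ has $\alpha(h)=0$ and $\beta(h)=1$. Then the right side of \eqref{minimal} is independent of $t$. On any weight space where $G_{\alpha\beta}\neq0$, the left side has positive degree in $t$. So $G_{\alpha\beta}=0$, and then $D_{\alpha\beta}=0$.

Otherwise $\alpha$ is a nonzero multiple of $\beta$. By Lemma \ref{support}, we may assume that $\beta$ is not a multiple of a simple root. The form \eqref{curvature} vanishes in degree $(\alpha,\beta)$, since $d\alpha\wedge d\beta=0$. By minimality, the equation $A\wedge A=0$ in this degree reduces to $[\TT,D_{\alpha\beta}]\wedge d\beta=0$. Hence $D_{\alpha\beta}$ commutes with $\TT(h)$ whenever $\beta(h)=0$.

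Next consider $[\square x^-_{i,0},D]=0$. Its component containing $[(x^-_{i,0})^{(3)},D_{\alpha\beta}]$ has two other terms, which involve $D_{\alpha,\beta-\alpha_i}$ and $D_{\alpha-\alpha_i,\beta-\alpha_i}$. Both vanish by minimality. So $D_{\alpha\beta}$ commutes with $(x^-_{i,0})^{(3)}$. Choose $h$ with $\beta(h)=0$ and $\alpha_i(h)=1$. Repeated commutators with $\TT(h)$ show that $D_{\alpha\beta}$ commutes with $(x^-_{i,r})^{(3)}$ for all $r$. Finally, $D_{\alpha\beta}$ kills $V_1\otimes V_2\otimes v_3$, because it raises the weight of the third factor. By (C1) it is zero.

{\it Step 2: $G_{\alpha\beta}=D'_{\alpha\beta}=0$.} If $\alpha\ne0$, take $\alpha(h)=1$ in \eqref{minimal}. By Step 1 the right side is $-D'_{\alpha\beta}$, which is independent of $s$. Comparing degrees in $s$ gives the claim. If $\alpha=0$, then $D'_{\alpha\beta}=0$, and we take $\beta(h)=1$ and compare degrees in $t$.

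The two steps contradict the choice of $(\alpha,\beta)$.
\end{proof}

\subsection{Flatness}\label{flatness}
Take all factors equal to $V$. Write $r_\gamma=f_\gamma\otimes e_\gamma$, with summation understood blockwise, so that $K_\gamma=f_\gamma e_\gamma$. Put
$$N_{\alpha\beta}=f_\alpha f_\beta e_\alpha e_\beta,\qquad N'_{\alpha\beta}=f_\beta f_\alpha e_\alpha e_\beta .$$
All sums below are finite on each weight space.

\begin{proposition}\label{flat}
$H\wedge H=0$.
\end{proposition}
\begin{proof}
Composing the two factors in \eqref{twobody} gives $[T,K_\gamma]\wedge d\gamma=\sum_{\alpha+\beta=\gamma}N_{\alpha\beta}\,d\alpha\wedge d\beta$. Also $K_\alpha K_\beta=N_{\alpha\beta}+f_\alpha[e_\alpha,f_\beta]e_\beta$. Therefore
\begin{equation}\label{HH}
H\wedge H=\sum_{\alpha,\beta}\Big((\eta_\alpha\eta_\beta-\eta_{\alpha+\beta})N_{\alpha\beta}+\eta_\alpha\eta_\beta\,f_\alpha[e_\alpha,f_\beta]e_\beta\Big)d\alpha\wedge d\beta .
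\end{equation}
Only linearly independent pairs $\alpha,\beta$ contribute. For these, composing the three factors in \eqref{CYBE} gives
$$f_\alpha[e_\alpha,f_\beta]e_\beta=-[f_{\alpha-\beta},f_\beta]\,e_{\alpha-\beta}e_\beta-f_\alpha f_{\beta-\alpha}\,[e_\alpha,e_{\beta-\alpha}].$$
Reindex the first term by $(a,b)=(\alpha-\beta,\beta)$ and the second by $(a,b)=(\alpha,\beta-\alpha)$. In both cases $d\alpha\wedge d\beta=da\wedge db$. The part of \eqref{HH} containing commutators becomes
$$-\sum_{a,b}\eta_{a+b}\Big(\eta_b(N_{ab}-N'_{ab})+\eta_a(N_{ab}-N'_{ba})\Big)da\wedge db .$$
The terms with $N'$ cancel on exchanging $a$ and $b$ in the last one. The total coefficient of $N_{ab}\,da\wedge db$ in $H\wedge H$ is then $\eta_a\eta_b-\eta_{a+b}(1+\eta_a+\eta_b)$, which is zero by \eqref{eta}.
\end{proof}

\subsection{The degeneration of the twists $R_m$}\label{degeneration}
We now prove Proposition \ref{twists}(2), together with the following expansion.

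\begin{lemma}\label{slope}
The entries of $R_m$ lie in the ring $\mathcal B$ obtained from $\CC[[\hbar]][\zeta^{\pm1}]$ by inverting all $\zeta-e^{\hbar c}$, $c\in\CC$. Modulo $\hbar^2$,
$$R_m\equiv1+\hbar\sum_{\gamma>0}\frac{\zeta^{\lceil\gamma(m)\rceil}}{\zeta-1}\,r_\gamma .$$
\end{lemma}
\begin{proof}
For $n=2$, the proof that $\Lambda_{12}$ is a lattice used only the triangular decomposition, (C1), (C2), (D1) and (D2). All of these hold for $\V_1,\V_2$ over $\mathbb F$. For (C1) and (C2), this is because $E_i[y^r]$ and $F_i[y^r]$ reduce to the Yangian generators. So the proof applies with $P=\mathbb F[\zeta^{\pm1}]$, and shows that $\Lambda^q$ is the image of a unitriangular operator $R_q^\circ$. To define $R_q^\circ$, we use the same elements $y_k$ as for $R^\circ$, with $x^-_{i,r}$ replaced by $d_i^{1/2}F_i[y^r]$.

Substitute $\zeta=1+\hbar s$. Then
$$\frac{\zeta e^{\hbar u}-1}{\hbar}=se^{\hbar u}+\frac{e^{\hbar u}-1}{\hbar}\equiv s+u\pmod\hbar .$$
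By Section \ref{quantum} and \eqref{qdrinfeld}, the entries of $F_i[y^r]$ on the tensor product are polynomials in $s$ over $\CC[[\hbar]]$, divided by products of the monic polynomials $(\zeta-e^{\hbar c})/\hbar$. Modulo $\hbar$, the operator $d_i^{1/2}F_i[y^r]$ becomes the action \eqref{drinfeld} of $x^-_{i,r}$ on $V_1(s)\otimes V_2$. Hence $R_q^\circ$ has entries of the same form, and it reduces to $R^\circ$.

The normalization in Lemma \ref{normal} only involves division by monic polynomials, so it commutes with reduction modulo $\hbar$. It produces a unitriangular $\widetilde R$ with image $\Lambda^q$, equal to $1$ at $s=\infty$, and congruent to $R(s)$ modulo $\hbar$. An entry of $\widetilde R-1$ is a $\CC[[\hbar]]$-linear combination of fractions
$$\frac{s^j}{\prod_{a=1}^d(\zeta-e^{\hbar c_a})/\hbar}=\frac{\hbar^{d-j}(\zeta-1)^j}{\prod_{a=1}^d(\zeta-e^{\hbar c_a})},\qquad j<d .$$
So it lies in $\mathcal B$. Only $j=d-1$ contributes modulo $\hbar^2$, and this gives
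$$\widetilde R\equiv1+\frac{\hbar\,r}{\zeta-1}\pmod{\hbar^2}.$$

Fix a real number $\theta\notin\ZZ$. Every rational function of $\zeta$ is uniquely the sum of a Laurent polynomial and a function whose expansions involve only exponents $>\theta$ at $0$ and $<\theta$ at $\infty$. The Laurent polynomial consists of the terms of exponent $<\theta$ in the expansion at $0$ and those of exponent $>\theta$ in the expansion at $\infty$. This decomposition preserves $\mathcal B$ and is $\CC[[\hbar]]$-linear. For the function $1/(\zeta-1)$, the second summand is $\zeta^{\lceil\theta\rceil}/(\zeta-1)$.

We look for $R_m$ in the form $\widetilde RG$, with $G$ unitriangular and Laurent polynomial. In degree $\gamma$,
$$(R_m)_\gamma=G_\gamma+\widetilde R_\gamma+\sum_{\alpha,\beta>0,\ \alpha+\beta=\gamma}\widetilde R_\alpha G_\beta .$$
The decomposition with $\theta=\gamma(m)$ determines $G_\gamma$ uniquely, by induction on $\gamma$. It also shows that $G_\gamma$ is divisible by $\hbar$. So the last sum is divisible by $\hbar^2$, and the formula follows.
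\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
The form $H$ is closed, so the curvature of $\nabla$ is $\kappa^{-2}H\wedge H$. Part (1) is therefore Proposition \ref{flat}.

Both $r$ and $r^\g$ satisfy \eqref{invariance}, so their difference commutes with all $\square x^\pm_{i,0}$. Part (2) follows from Lemma \ref{support}.

By Lemma \ref{slope}, modulo $\hbar^2$,
$$R_m^{-1}R_{m'}\equiv1+\hbar\sum_{\gamma>0}\frac{\zeta^{\lceil\gamma(m')\rceil}-\zeta^{\lceil\gamma(m)\rceil}}{\zeta-1}\,r_\gamma .$$
Setting $\zeta=1$ gives the first formula in (3). In particular $\mathsf R_j\equiv1+\hbar\sum n_{j,\gamma}r_\gamma$, where $n_{j,\gamma}=\lceil\gamma(m_j)\rceil-\lceil\gamma(m_{j-1})\rceil$.

By induction on $\gamma$, equation \eqref{ABRR} shows that $(J_j)_\gamma$ is divisible by $\hbar$ and that
$$(1-z^\gamma)(J_j)_\gamma\equiv\hbar\,z^\gamma n_{j,\gamma}r_\gamma\pmod{\hbar^2}.$$
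This holds for each of the conventions allowed in Section \ref{dynamical}. So $\mult(J_j)\equiv1+\hbar\sum n_{j,\gamma}\eta_\gamma K_\gamma$. As in \cite{B}, it remains to count the walls: $\sum_jn_{j,\gamma}=\gamma(\mu)$. Since $L^\mu\equiv1-\hbar T(\mu)$, we obtain
$$\mathcal A^\mu(z)\equiv1-\hbar\Big(T(\mu)-\sum_{\gamma>0}\gamma(\mu)\,\eta_\gamma K_\gamma\Big)=1-\hbar H(\mu)\pmod{\hbar^2}.\qedhere$$
\end{proof}

\end{document}
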